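\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\d{\partial}
\def\cH{\mathcal H}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cT{\mathcal T}
\def\cG{\mathcal G}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}

\title[Time-Dependent Coefficients on an Arbitrary Manifold]{Recovery of Time-Dependent Coefficients of the Dynamic Schr\"odinger Equation on an Arbitrary Compact Manifold}
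\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Dirichlet-to-Neumann map of the dynamic Schr\"odinger equation on a Hermitian vector bundle, measured on any open piece of the boundary of any compact connected Riemannian manifold, determines the time-dependent connection and potential up to gauge. It also determines the manifold and the bundle. No condition is placed on the geodesic flow. Instead, the coefficients are required to be of Gevrey class $2$ in time. For full data on a known manifold of dimension at least three with strictly convex boundary, this requirement can be dropped in an outer region carrying a strictly convex function. The case where that region is the whole manifold is a theorem of Tetlow.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the Problem}
Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $m\geq2$, with non-empty boundary $\d M$, interior $M^\circ$ and outward unit normal $\nu$. Over $M$ we take a Hermitian vector bundle $E$ with a reference connection $\nabla^0$ compatible with the Hermitian structure. If $E=M\times\C^n$, then $\nabla^0=d$.

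The coefficients are a $1$-form $A$ with values in the skew-Hermitian endomorphisms of $E$, and a Hermitian endomorphism $V$. Both are smooth on $(0,T)\times M$. Put $\nabla^A=\nabla^0+A(t)$ and $\Delta_A=-(\nabla^A)^*\nabla^A$. For $f\in C_c^\infty((0,T)\times\d M;E)$, let $u=u^f$ be the solution of
\begin{equation}\label{IBVP}
\begin{split}
(i\d_t+\Delta_A+V)u&=0\quad\text{in }(0,T)\times M,\\
u&=f\quad\text{on }(0,T)\times\d M,\\
u&=0\quad\text{for $t$ near }0.
\end{split}
\end{equation}
Measurements are made on a non-empty open set $\Gamma\subset\d M$. Since the metric will be one of the unknowns, we record the Dirichlet-to-Neumann (D-to-N) map as the form
\[
\Lambda^\Gamma_{A,V}(f,h)=\int_0^T\int_\Gamma\pair{\nabla^A_\nu u^f,h}_E\,d\sigma_g\,dt,\qquad f,h\in C_c^\infty((0,T)\times\Gamma;E).
\]
This form does not distinguish between two pairs related by
\begin{equation}\label{gauge}
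\nabla^{A_2}=G^{-1}\nabla^{A_1}G,\qquad V_2=G^{-1}V_1G+iG^{-1}\d_tG,
\end{equation}
where $G(t,x)$ is smooth, unitary and equal to the identity over $\Gamma$. On the trivial bundle, the first relation reads $A_2=G^{-1}A_1G+G^{-1}dG$. We ask whether (\ref{gauge}) is the only obstruction to uniqueness, whatever the geometry of $M$.

\subsection{History of the Problem}
In Euclidean domains, Eskin \cite{Es2} recovered time-dependent electromagnetic and Yang--Mills potentials. For H\"older stability and for partial data in that setting, see \cite{KS} and \cite{LUY}. Kian and Tetlow \cite{KT} treated the scalar equation on simple manifolds, and a related scattering problem for non-trapping metrics is studied in \cite{Ji}.

The closest earlier result is due to Tetlow \cite{Te}. It gives uniqueness for smooth $(A,V)$ on the trivial bundle, with $g$ known and $\Gamma=\d M$, in two cases: (i) $M$ is a simple surface; (ii) $m\geq3$, $\d M$ is strictly convex, and $M$ carries a strictly convex function. The proof uses Gaussian beams to reach attenuated ray transforms, which are inverted in \cite{PSU} and \cite{PSUZ}. These transforms can also be inverted in negative curvature \cite{GPSU}. Condition (ii) is now known to fail for some simple manifolds \cite{Am}. Moreover, on a general manifold the ray transform is not injective. On the cylinder $[0,1]\times S^1$, for instance, a function of the first variable with mean zero integrates to zero along every geodesic joining boundary points.

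For time-independent coefficients no geometric condition is needed. This is the achievement of the boundary control method of Belishev \cite{Be} and Belishev and Kurylev \cite{BK}, which rests on Tataru's unique continuation theorem \cite{Ta}. See \cite{KKLM, ALP} for the Schr\"odinger equation. Kurylev, Oksanen and Paternain \cite{KOP} used the method to recover a manifold, bundle, connection and potential from local data for the wave equation, and Eskin \cite{Es1} extended it to wave equations that depend analytically on time. Uniqueness on arbitrary manifolds of dimension at least three has also been announced recently for the stationary problem \cite{OAI, CJLT}. When $A$ and $V$ depend on time, however, a Fourier transform in $t$ does not reduce (\ref{IBVP}) to any of these problems.

Finally, Filippas, Laurent and L\'eautaud \cite{FLL} proved unique continuation from an arbitrary open set for scalar Schr\"odinger equations whose lower order terms are of Gevrey class $2$ in time. For complex potentials that are merely smooth, local unique continuation can fail \cite{LZ}.

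\subsection{Distances and Gevrey Classes}
We write $d(x,y)$ for the infimum of the lengths of paths in $M$ from $x$ to $y$, and $Y^\delta=\{x\in M:d(x,Y)<\delta\}$ for $Y\subset M$. Then $(Y^\delta)^{\delta'}=Y^{\delta+\delta'}$.

We call $(A,V)$ \emph{Gevrey in time} on a compact set $Y\subset M$ if, for each compact $I\subset(0,T)$, there is $C>0$ such that
\begin{equation}\label{Gev}
\norm{\d_t^kA(t)}_{C^1(Y)}+\norm{\d_t^kV(t)}_{C^0(Y)}\leq C^{k+1}(k!)^2,\qquad t\in I,\quad k\geq0.
\end{equation}
This class is dense in $C^\infty$. It is not quasi-analytic, so such coefficients may be switched on and off in time.

For an open interval $J$, we let $\cG_c(J)$ be the set of $\chi\in C_c^\infty(J)$ with $\abs{\chi^{(k)}}\leq C_\chi^{k+1}(k!)^{4/3}$ for all $k$. It contains functions equal to $1$ on any given compact subset of $J$.

\subsection{Main Results}

\begin{theorem}\label{t1}
For $j=1,2$, let $(M_j,g_j,E_j,A_j,V_j)$ be as above, with $(A_j,V_j)$ Gevrey in time on $M_j$. Let non-empty open subsets of $\d M_1$ and $\d M_2$ be identified by a diffeomorphism and both denoted by $\Gamma$. Let $\iota(t):E_2\vert_\Gamma\to E_1\vert_\Gamma$ be a unitary bundle map, smooth on $(0,T)\times\Gamma$, and suppose that
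\begin{equation}\label{data}
\Lambda^\Gamma_{A_1,V_1}(\iota f,\iota h)=\Lambda^\Gamma_{A_2,V_2}(f,h)\qquad\text{for all }f,h\in C_c^\infty((0,T)\times\Gamma;E_2).
\end{equation}
Then there is an isometry $\Phi:M_2\to M_1$ with $\Phi\vert_\Gamma=\Id$, and there are unitary bundle maps $G(t):E_2\to E_1$ covering $\Phi$, smooth on $(0,T)\times M_2$, such that $G\vert_\Gamma=\iota$ and (\ref{gauge}) holds.
\end{theorem}

If the manifold and bundle are given and $\iota=\Id$, then $\Phi=\Id$, because $\Phi$ fixes an open piece of the boundary. Thus $\Lambda^\Gamma_{A,V}$ determines $(A,V)$ up to gauge. Trapped geodesics, conjugate points and concave boundaries are all allowed, and $T$ and $\Gamma$ may be arbitrarily small.

The second result shows that convexity and regularity in time can replace one another in different parts of $M$.

\begin{theorem}\label{t2}
Let $m\geq3$, let $\d M$ be strictly convex, and let $E=M\times\C^n$. Let $\rho\in C^\infty(M)$ be positive on $\d M$ and satisfy $\Hess\rho>0$ on $\{\rho>0\}$. Suppose that the smooth pairs $(A_1,V_1)$ and $(A_2,V_2)$ are Gevrey in time on a neighbourhood of $\{\rho\leq0\}$. If $\Lambda^{\d M}_{A_1,V_1}=\Lambda^{\d M}_{A_2,V_2}$, then (\ref{gauge}) holds for a smooth $G:(0,T)\times M\to U(n)$ with $G\vert_{\d M}=\Id$.
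\end{theorem}

Case (ii) of \cite{Te} is the case where $\{\rho\leq0\}$ is empty. To our knowledge, Theorem \ref{t1} is the first uniqueness result for time-dependent coefficients in (\ref{IBVP}) with no hypothesis on the geometry, even for a scalar potential and full data. We do not know whether (\ref{Gev}) can be removed from it. In particular, our results do not contain case (i) of \cite{Te} for coefficients that are merely smooth.

The proof of Theorem \ref{t1} regards $L=-(i\d_t+\Delta_A+V)$ as a self-adjoint operator on space-time, and studies the wave equation $(\d_r^2+L)w=0$ in an auxiliary time $r$. Although $L$ is not bounded below, condition (\ref{Gev}) provides solutions for short $r$, and these travel at unit speed in $x$. The data give a unitary operator which carries the waves of one system to waves of the other. A sharp unique continuation theorem then forces this operator to respect distances, and hence to be a gauge transformation.

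Several ingredients are borrowed. The space-time operator is Howland's \cite{Ho}. Computing inner products from the boundary and playing finite speed against unique continuation is the scheme of the boundary control method, and the treatment of distance functions as operators is in the spirit of \cite{BD}. Our unique continuation argument uses the Gaussian transform of Robbiano \cite{Ro} and Tataru \cite{Ta}. It also uses the observation of \cite{FLL} that Gevrey class $2$ is compatible with a cut-off at time frequencies of the order of the square of the Carleman parameter.

Section 2 collects facts about the forward problem. The auxiliary waves are constructed in Section 3, and their unique continuation is proved in Section 4. In Section 5 we determine the distance functions and the manifold. Section 6 completes the proofs of both theorems.

\section{The Forward Problem}

Until Section \ref{s62}, the coefficients are Gevrey in time on all of $M$. Fix an open interval $J$ with $\overline J\subset(0,T)$. We multiply $A$ and $V$ by a real function in $\cG_c((0,T))$ equal to $1$ on $J$, and regard them as defined for all $t\in\R$. This preserves (\ref{Gev}), and it does not change $u^f$ on $J\times M$ when $f$ is supported in $J\times\Gamma$. With $D_t=-i\d_t$, write
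\[
L=-(i\d_t+\Delta_A+V)=D_t+H+B,\qquad H=(\nabla^0)^*\nabla^0.
\]
Here $B$ is a first order operator in $x$, whose coefficients are built from $A$, its divergence, $(A,A)_g$ and $V$.

A hat denotes the Fourier transform in $t$, with dual variable $\omega$. Each coefficient $b$ of $B$ has compact support in $t$ and satisfies $\abs{\d_t^kb}\leq C^{k+1}(k!)^2$. Integrating by parts $k$ times, with $k$ a small multiple of $\abs\omega^{1/2}$, we find $a>0$ such that
\begin{equation}\label{decay}
\norm{\hat b(\omega)}_{L^\infty}\leq Ce^{-2a\abs\omega^{1/2}}.
\end{equation}
We fix one such $a$ for both systems. Call a weight $\mu>0$ \emph{moderate} if $\mu(\omega)\leq e^{a\abs{\omega-\omega'}^{1/2}}\mu(\omega')$ for all $\omega,\omega'$. By (\ref{decay}) and Young's inequality,
\begin{equation}\label{young}
\norm{\mu\,\widehat{bv}}_{L^2}\leq C\norm{\mu\,\hat v}_{L^2},
\end{equation}
with the same $C$ for all moderate weights.

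The operators $H+B(t)$ are self-adjoint on the fixed domain $H^2\cap H^1_0$ and depend smoothly on $t$. They therefore generate a strongly continuous unitary propagator $U(t,t')$ on $L^2(M;E)$; see \cite[Section X.12]{RS}. Smooth sources and boundary values that vanish at early times produce smooth solutions; see \cite[Section 2]{Te}. If $F$ is a smooth extension of $f$ to $\R\times M$ with compact support, Duhamel's formula gives
\begin{equation}\label{duhamel}
u^f(t)=F(t)-i\int_{-\infty}^tU(t,t')\,LF(t')\,dt'.
\end{equation}

Let $\cH=L^2(\R\times M;E)$, fix $t_0\in J$, and put $(\mathcal Uv)(t)=U(t,t_0)v(t)$. Then
\[
P=\mathcal UD_t\,\mathcal U^{-1}
\]
is self-adjoint on $\cH$. Differentiating $U(t_0,t)v(t)$ shows that
\begin{equation}\label{domain}
H^1(\R;L^2)\cap L^2(\R;H^2\cap H_0^1)\subset D(P),
\end{equation}
and that $P=L$ on this subspace. Since $P$ is symmetric, every $v\in D(P)$ satisfies $Pv=Lv$ in the sense of distributions on $\R\times M^\circ$.

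\section{Construction of Auxiliary Wave Solutions}

Set $\Box=\d_r^2+L$ and $\delta_0=a/5$. For a function $w(r)$ and a real test function $\alpha(r)$, we write $w_\alpha=\int\alpha(r)w(r)\,dr$.

\begin{proposition}\label{waves}
Let $\psi\in\cH$, and suppose that $\hat\psi$ has compact support in $\omega$. There is $w\in C^1([-\delta_0,\delta_0];\cH)$ with $w(0)=0$ and $\d_rw(0)=\psi$, such that
\begin{equation}\label{weak}
w_\alpha\in D(P),\qquad Pw_\alpha=-w_{\alpha''},\qquad\alpha\in C_c^\infty((-\delta_0,\delta_0)).
\end{equation}
If $\psi$ is supported in $\R\times Y$ with $Y$ closed, then $w(r)$ is supported in $\R\times\{d(\cdot,Y)\leq\abs r\}$.
\end{proposition}

\begin{proof}
Let $S(r)=H^{-1/2}\sin(rH^{1/2})$, where $H$ carries the Dirichlet condition. We solve
\begin{equation}\label{volterra}
w=S(\cdot)\psi+\mathcal Kw,\qquad\mathcal Kw(r)=-\int_0^rS(r-r')(D_t+B)w(r')\,dr',
\end{equation}
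for $0\leq r\leq\delta_0$, and extend $w$ as an odd function. As in the abstract Cauchy--Kovalevskaya theorem, we use a weight that decreases with $r$. Put $\Omega=\Omega_0+\abs\omega^{1/2}$, with $\Omega_0\geq1$, and
\[
\norm w_*^2=\int_0^{\delta_0}\int_\R e^{2(a-4r)\Omega}\Big(\norm{\nabla^0\hat w(r,\omega)}_{L^2(M)}+\Omega\norm{\hat w(r,\omega)}_{L^2(M)}\Big)^2d\omega\,dr
\]
for functions with values in $H^1_0$. We have
\[
\norm{\nabla^0S(r)}+\Omega\norm{S(r)}\leq1+\Omega r,\qquad\int_0^\infty e^{-4\Omega r}(1+\Omega r)\,dr=\frac5{16\,\Omega}.
\]
The weights $e^{(a-4r)\Omega}$ are moderate, and $\abs\omega\leq\Omega^2$. So Young's inequality in $r$, followed by (\ref{young}), gives
\[
\norm{\mathcal Kw}_*\leq\frac5{16}\,\norm{\Omega^{-1}e^{(a-4r)\Omega}(\omega\hat w+\widehat{Bw})}_{L^2}\leq\frac5{16}\Big(1+\frac C{\Omega_0}\Big)\norm w_*,
\]
with $C$ independent of $\Omega_0$. Thus $\mathcal K$ is a contraction for large $\Omega_0$. As $\norm{S(\cdot)\psi}_*$ is finite, the series $w=\sum_{k\geq0}\mathcal K^kS(\cdot)\psi$ converges and solves (\ref{volterra}).

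Since $a-4r\geq a/5$, we have $w\in L^2(0,\delta_0;H^1(\R;H_0^1))$, and so $(D_t+B)w\in L^2(0,\delta_0;\cH)$. It follows from (\ref{volterra}) that $w$ is $C^1$ with values in $\cH$, has the stated initial values, and solves $\Box w=0$ weakly. Now $w_\alpha\in H^1(\R;H^1_0)$, and $Hw_\alpha=-w_{\alpha''}-(D_t+B)w_\alpha$ belongs to $\cH$. Elliptic regularity and (\ref{domain}) give (\ref{weak}).

Lastly, $S(r)$ enlarges supports in $x$ by at most $\abs r$, by finite speed of propagation (see \cite[Section 2.3]{KOP}), and $D_t+B$ does not enlarge them. Hence every term of the series has the stated support.
\end{proof}

\section{Unique Continuation}

In this section $N$ is a connected Riemannian manifold without boundary, not necessarily complete. It carries a bundle and an operator $L=D_t+H+B$ as in Section 2, with smooth coefficients satisfying (\ref{decay}). Our aim is the following analogue of Tataru's theorem.

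\begin{proposition}\label{ucp}
Let $\delta>0$, and let $w\in L^2((-\delta,\delta)\times J\times N;E)$ solve $\Box w=0$ in the sense of distributions. If $w$ vanishes on $(-\delta,\delta)\times J\times O$ for an open set $O\subset N$, then $w$ vanishes wherever $\abs r+d(x,O)<\delta$.
\end{proposition}

Note that the interval $J$ does not shrink. We begin with a classical elliptic Carleman estimate, keeping track of a real parameter $\omega$.

\begin{lemma}\label{carleman}
Let $\cB$ be a relatively compact open subset of a Riemannian manifold. Let $\phi$ be smooth and real, with $\nabla\phi\neq0$ on $\overline\cB$. Suppose that there are constants $0\leq b_1<b_2$ such that, on $\overline\cB$,
\[
\Hess\phi(\xi,\xi)\geq-b_1\abs\xi^2\quad\text{for all }\xi,\qquad\Hess\phi(\nabla\phi,\nabla\phi)\geq b_2\abs{\nabla\phi}^2.
\]
Then there are $\kappa,C>0$ such that
\begin{equation}\label{carl}
\lambda^{3/2}\norm{e^{\lambda\phi}v}+\lambda^{1/2}\norm{e^{\lambda\phi}\nabla v}\leq C\norm{e^{\lambda\phi}(\Delta-\omega)v}
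\end{equation}
for all large $\lambda$, all real $\omega$ with $\abs\omega^{1/2}\leq2\kappa\lambda$, and all $v\in H^2$ with compact support in $\cB$. If $\Hess\phi>0$ on $\overline\cB$, then (\ref{carl}) holds uniformly for all real $\omega$.
\end{lemma}

\begin{proof}
We may take $v$ smooth. With $z=e^{\lambda\phi}v$, we have $e^{\lambda\phi}(\Delta-\omega)v=Q_+z+Q_-z$, where
\[
Q_+=\Delta+\lambda^2\abs{\nabla\phi}^2-\omega,\qquad Q_-=-\lambda(2\nabla\phi\cdot\nabla+\Delta\phi)
\]
are symmetric and antisymmetric respectively. Integration by parts gives
\begin{align}
2\Real\pair{Q_+z,Q_-z}&=\int4\lambda\Hess\phi(\nabla z,\nabla\bar z)+\big(4\lambda^3\Hess\phi(\nabla\phi,\nabla\phi)-\lambda\Delta^2\phi\big)\abs z^2,\label{comm}\\
\norm{\nabla z}^2&=\lambda^2\norm{\,\abs{\nabla\phi}z}^2-\omega\norm z^2-\pair{Q_+z,z}.\label{grad}
\end{align}
If $\Hess\phi>0$, the estimate follows from (\ref{comm}) alone. In general, the two identities give
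\[
\norm{Q_+z+Q_-z}^2\geq\norm{Q_+z}^2+4(b_2-b_1)\lambda^3\norm{\,\abs{\nabla\phi}z}^2-C\lambda(1+\abs\omega)\norm z^2-C\lambda\norm{Q_+z}\norm z.
\]
For small $\kappa$ and large $\lambda$, the right-hand side is at least $\frac12\norm{Q_+z}^2+c\lambda^3\norm z^2$ with $c>0$. By (\ref{grad}), this also controls $\lambda\norm{\nabla z}^2$, and (\ref{carl}) follows.
\end{proof}

To prove Proposition \ref{ucp} we may first mollify $w$ in $r$, at the cost of an arbitrarily small decrease in $\delta$. For $\chi\in C_c^\infty(J)$ we then have
\[
H(\chi w)=-(\d_r^2+D_t+B)(\chi w)-i\chi'w.
\]
The right-hand side takes values in $H^{-1}(\R;H^{-1}_{\rm loc})$. By interior elliptic regularity, $\chi w$ takes values in $H^{-1}(\R;H^1_{\rm loc})$. Repeating the argument shows that $\chi w$ is a smooth function of $r$ with values in $H^{-1}(\R;H^2_{\rm loc})$. We assume this from now on, and let $Z\subset(-\delta,\delta)\times N$ be the closure of the projection of $\supp w$ to the variables $(r,x)$.

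\begin{lemma}\label{local}
Let $[r_*-\ell,r_*+\ell]\subset(-\delta,\delta)$. Let $q$ be smooth and real near $x_0\in N$, and suppose that at $x_0$
\[
0\leq2q<\ell^2,\qquad\Hess q\geq-g,\qquad\Hess q(\nabla q,\nabla q)>\abs{\nabla q}^2.
\]
Suppose also that $(r-r_*)^2\geq2q(x)$ for all $(r,x)\in Z$ with $x$ near $x_0$. Then $Z$ contains no point $(r,x_0)$ with $(r-r_*)^2=2q(x_0)$.
\end{lemma}

\begin{proof}
Translate $r$ so that $r_*=0$. On the product $\R\times N$, write $y=(s,x)$ and $y_0=(0,x_0)$, and put
\[
\phi(y)=q(x)-\tfrac12s^2-\gamma\,d(y,y_0)^2.
\]
At $y_0$ we have $\nabla\phi=\nabla q\neq0$, and the eigenvalues of $\Hess\phi$ are at least $-(1+2\gamma)$. For small $\gamma>0$ we also have $\Hess\phi(\nabla\phi,\nabla\phi)>(1+2\gamma)\abs{\nabla\phi}^2$ there. So Lemma \ref{carleman} applies on a small ball $\cB$ about $y_0$. We shrink $\cB$ so that, over it, $E$ is trivial, $\sup2q<\ell^2$, and the hypothesis on $Z$ holds. Choose $\zeta\in C_c^\infty(\cB)$ equal to $1$ near $y_0$. Choose also a smooth $\beta(r)$, equal to $1$ on $[-\ell,\ell]$, with compact support in the interval where $w$ is defined.

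Fix $\chi\in\cG_c(J)$. All constants below are independent of $k$ and $\lambda$, and only those written $C_\chi$ depend on $\chi$. The functions $w_k=\chi^{(k)}w$ satisfy
\[
\Box w_k=-iw_{k+1}.
\]
Let $m_k$ be the supremum, for $r\in\supp\beta$, of the norms of $w_k$, $\d_rw_k$ and $\nabla_xw_k$ in $H^{-1}(\R;L^2)$, taken over the projection of $\cB$ to $N$. We can write $w_k=\chi^{(k)}\tilde\chi w$ with a fixed cut-off $\tilde\chi$, and therefore
\begin{equation}\label{mk}
m_k\leq C_\chi^{k+1}(k!)^{4/3}.
\end{equation}

Consider the Gaussian transforms
\[
v_k(t,s,x)=\zeta(s,x)\int e^{-\lambda(r-is)^2/2}\beta(r)w_k(r,t,x)\,dr.
\]
The kernel is annihilated by $\d_r^2+\d_s^2$. Hence, with $\Delta_y$ the scalar Laplacian of $\R\times N$,
\begin{equation}\label{vk}
(D_t-\Delta_y)v_k=-B'v_k-iv_{k+1}+R_k.
\end{equation}
Here $B'$ is the sum of $B$ and a time-independent first order operator, and $R_k$ collects the terms in which $\zeta$ or $\beta$ is differentiated. Observe that
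\[
e^{\lambda\phi}\abs{e^{-\lambda(r-is)^2/2}}=\exp\big(-\lambda(\tfrac12r^2-q(x))-\lambda\gamma\,d(y,y_0)^2\big).
\]
For $(r,x)\in Z$ this is at most $1$, and it is exponentially small if in addition $r\in\supp\beta'$ or $y\in\supp\nabla\zeta$. So, in the norm of $H^{-1}(\R;L^2(\cB))$ and for some $c_1>0$,
\begin{equation}\label{crude}
\lambda\norm{e^{\lambda\phi}v_k}+\norm{e^{\lambda\phi}\nabla_yv_k}\leq C\lambda m_k,\qquad\norm{e^{\lambda\phi}R_k}\leq Cm_ke^{-c_1\lambda}.
\end{equation}

With $\kappa$ from Lemma \ref{carleman}, introduce the moderate weight
\[
\mu(\omega)=\exp\big(-a\max(\abs\omega^{1/2}-\kappa\lambda,0)\big).
\]
The quantity $(1+\abs\omega)\mu(\omega)$ is at most $C\lambda^2$ everywhere, and at most $Ce^{-a\kappa\lambda/2}$ when $\abs\omega^{1/2}\geq2\kappa\lambda$. Put
\[
N_k=\lambda\norm{\mu e^{\lambda\phi}\hat v_k}_{L^2(\R\times\cB)}+\norm{\mu e^{\lambda\phi}\nabla_y\hat v_k}_{L^2(\R\times\cB)}.
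\]
By (\ref{crude}), $N_k\leq C\lambda^3m_k$. To improve on this, we use (\ref{crude}) only for $\abs\omega^{1/2}\geq2\kappa\lambda$. For the remaining $\omega$ we apply (\ref{carl}) to the components of $\hat v_k(\omega)$, and bound the right-hand side of (\ref{vk}) by (\ref{young}) and (\ref{crude}). For some $c_2>0$, this yields
\[
N_k\leq C\lambda^{-1/2}\big(N_k+\lambda^{-1}N_{k+1}\big)+Cm_ke^{-2c_2\lambda}.
\]
For large $\lambda$ the first term is absorbed, so that $N_k\leq C\lambda^{-3/2}N_{k+1}+Cm_ke^{-2c_2\lambda}$. We iterate this $K=\lfloor\lambda\rfloor$ times. By (\ref{mk}), $m_k\leq C_\chi^{k+1}\lambda^{4k/3}$ for $k\leq K$, and we obtain
\begin{equation}\label{gain}
N_0\leq C_\chi e^{-2c_2\lambda}\sum_{k<K}(C_\chi\lambda^{-1/6})^k+C_\chi\lambda^3(C_\chi\lambda^{-1/6})^K=O(e^{-2c_2\lambda}),\qquad\lambda\to\infty.
\end{equation}
The implied constant depends on $\chi$, but the rate $c_2$ does not.

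It remains to undo the Gaussian transform. Choose a neighbourhood $(-s_1,s_1)\times O'$ of $y_0$ on which $\zeta=1$ and $\phi\geq q(x_0)-c_2$, and put $q_1=q(x_0)+c_2$. Take $\eta\in L^2(\R\times O';E)$ with $\hat\eta$ compactly supported in $\omega$, so that $\mu=1$ on this support for large $\lambda$. Let $p(r)=\beta(r)\pair{\chi w(r),\eta}$. Setting $s=\sigma/\lambda$ in (\ref{gain}), we find that
\[
\Big\lVert\int e^{ir\sigma}e^{-\lambda r^2/2}p(r)\,dr\Big\rVert_{L^2(\abs\sigma<1)}=O(e^{-q_1\lambda}).
\]
Integrate against an arbitrary continuous function of $\sigma\in[-1,1]$. The result is the Laplace transform, in the variable $r^2/2$, of an integrable function with compact support. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems, such a function vanishes on $(0,q_1)$ if its transform is $O(e^{-q_1\lambda})$. Hence
\[
e^{ir\sigma}p(r)+e^{-ir\sigma}p(-r)=0,\qquad\abs\sigma\leq1,\quad0<r^2<2q_1,
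\]
and so $p(r)=0$ for $r^2<2q_1$. Since $\eta$ and $\chi$ are arbitrary, and $O'$ and $q_1$ do not depend on them, $Z$ does not meet $\{r^2<\min(2q_1,\ell^2)\}\times O'$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ucp}]
Fix $\theta>1$ and a path of finite length in $N$ that starts in $O$. For small $\varepsilon>0$, the following holds at every point $p$ of the path: the ball $\overline B(p,2\varepsilon)$ is compact, and on it, away from $p$, the function $d_p=d(\cdot,p)$ is smooth with $\Hess d_p\leq2g/d_p$. Put $h=\varepsilon/(2\theta^2)$ and $R=\varepsilon+h$.

Let $I=[r_*-\theta h,r_*+\theta h]\subset(-\delta,\delta)$. We claim that if $Z$ does not meet $I\times\overline B(p,\varepsilon)$, then it does not meet $\{r_*\}\times B(p,R)$. If it did, the function $\theta^2(R-d_p(x))^2-(r-r_*)^2$ would attain a positive maximum $\tau$ on $Z\cap(I\times\overline B(p,R))$. This would occur at a point $(r_0,x_0)$ with $\varepsilon<d_p(x_0)<R$. Put $2q=\theta^2(R-d_p)^2-\tau$. Near $x_0$ we have $2q<\theta^2h^2$ and $\nabla q\neq0$, and
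\[
\Hess q=\theta^2\,\nabla d_p\otimes\nabla d_p-\theta^2(R-d_p)\Hess d_p\geq-g,\qquad\Hess q(\nabla q,\nabla q)=\theta^2\abs{\nabla q}^2.
\]
Moreover, $(r-r_*)^2\geq2q(x)$ on $Z$ for $x$ near $x_0$, with equality at $(r_0,x_0)$. This contradicts Lemma \ref{local} with $\ell=\theta h$, and proves the claim.

Take $\varepsilon$ so small that the closed $\varepsilon$-ball about the initial point lies in $O$, and move $p$ along the path in steps of length at most $h/\theta$. Each new closed $\varepsilon$-ball lies in the previous ball $B(p,R)$. By the claim, each step shortens the $r$-interval on which $w$ is known to vanish by $\theta h$ at either end. If the path has length $l$, then $w$ vanishes near its endpoint for $\abs r<\delta-\theta^2l-\theta h$. Now let $\varepsilon\to0$ and $\theta\to1$.
\end{proof}

We also need a version in which the Cauchy data vanish on part of the boundary of $M$.

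\begin{corollary}\label{bdry}
Let $\Gamma'\subset\d M$ be open and non-empty, and let $w\in L^2((-\delta,\delta)\times J\times M;E)$. Suppose that $\pair{\Box(\alpha F),w}_{L^2}=0$ for all $\alpha\in C_c^\infty((-\delta,\delta))$ and all smooth $F$ with compact support in $J\times(M^\circ\cup\Gamma')$. Then $w$ vanishes wherever $\abs r+d(x,\Gamma')<\delta$.
\end{corollary}

\begin{proof}
Attach an outer collar $O=\Gamma'\times(0,1)$ along $\Gamma'$, and let $N=M^\circ\cup\Gamma'\cup O$. Extend $g$, $E$ and $\nabla^0$ smoothly. Extend $A$ and $V$ by a linear extension operator in $x$ that is bounded on each $C^k$, so that (\ref{Gev}) is preserved. By hypothesis, the extension of $w$ by zero solves $\Box w=0$ over $N$, and Proposition \ref{ucp} applies.
\end{proof}

\section{Determination of the Distance Functions}

We first show that boundary sources reach a dense set of states. For scalar equations, the unique continuation property behind this is that of \cite{FLL}.

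\begin{lemma}\label{dense}
Let $t_1\in J$ and $J'=J\cap(-\infty,t_1)$. Then $\{u^f(t_1):f\in C_c^\infty(J'\times\Gamma;E)\}$ is dense in $L^2(M;E)$.
\end{lemma}

\begin{proof}
Let $\psi$ be orthogonal to this set, and put $v(t)=U(t,t_1)\psi$. By (\ref{duhamel}), $\pair{LF,v}_{L^2}=0$ for every smooth $F$ with compact support in $J'\times(M^\circ\cup\Gamma)$. Apply Corollary \ref{bdry} on $J'$ to the function $w=v$, which is independent of $r$, with $\delta$ larger than the diameter of $M$. It gives $v=0$ on $J'$, so $\psi=0$.
\end{proof}

From now on we assume (\ref{data}), and use the subscript $j$ for objects attached to the $j$-th system.

\begin{lemma}\label{intertwine}
There is a strongly continuous family of unitary maps $W(t):L^2(M_2;E_2)\to L^2(M_1;E_1)$, $t\in\R$, such that
\begin{equation}\label{Wdef}
W(t)u_2^f(t)=u_1^{\iota f}(t),\qquad t\in J,\quad f\in C_c^\infty(J\times\Gamma;E_2).
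\end{equation}
The induced unitary map $W:\cH_2\to\cH_1$ satisfies $WP_2W^{-1}=P_1$. Further, let $F_j$ be smooth with compact support in $J\times M_j$, with boundary values $F_2=f$ and $F_1=\iota f$ for some $f$ as in (\ref{Wdef}). Then
\begin{equation}\label{Wbdry}
F_1-WF_2\in D(P_1),\qquad P_1(F_1-WF_2)=L_1F_1-WL_2F_2.
\end{equation}
\end{lemma}

\begin{proof}
Green's formula gives
\begin{equation}\label{green}
\frac d{dt}\pair{u^f(t),u^h(t)}_{L^2(M)}=i\int_\Gamma\Big(\pair{\nabla^A_\nu u^f,h}_E-\pair{f,\nabla^A_\nu u^h}_E\Big)d\sigma_g.
\end{equation}
The D-to-N map determines the right-hand side at each time, as we see by multiplying its second argument by functions of $t$. So (\ref{data}) implies that (\ref{Wdef}) defines an isometry. By Lemma \ref{dense}, this extends to a unitary map.

Let $t'<t$ be in $J$. Using sources supported before $t'$, and Lemma \ref{dense} again, we get $W(t)U_2(t,t')=U_1(t,t')W(t')$. Hence $W(t)=U_1(t,t_0)W(t_0)U_2(t_0,t)$ on $J$, and we take this as the definition for all $t\in\R$. Then $W=\mathcal U_1W(t_0)\,\mathcal U_2^{-1}$, which gives $WP_2W^{-1}=P_1$.

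Finally, (\ref{duhamel}) and (\ref{Wdef}) give
\[
(F_1-WF_2)(t)=i\int_{-\infty}^tU_1(t,t')(L_1F_1-WL_2F_2)(t')\,dt',\qquad t\in J.
\]
Both $F_1-WF_2$ and $L_1F_1-WL_2F_2$ have compact support in $J$. Applying $U_1(t_0,t)$ and differentiating, we obtain (\ref{Wbdry}).
\end{proof}

For bounded Borel functions $f_j:M_j\to\R$, we write
\[
f_1\sim f_2\qquad\text{if}\qquad f_1W(t)=W(t)f_2\quad\text{for all }t\in J.
\]
For sets, $Y_1\sim Y_2$ means that their indicator functions are so related. The relation is preserved by sums, products, uniform limits and composition with bounded Borel functions. Related continuous functions have the same range, since the range is the spectrum of the multiplication operator. The next result is the central step of the proof.

\begin{proposition}\label{dist}
(a) If $O_j\subset M_j$ are non-empty open sets and $O_1\sim O_2$, then $d_1(\cdot,O_1)\sim d_2(\cdot,O_2)$.

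(b) If $\Gamma'\subset\Gamma$ is non-empty and open, then $d_1(\cdot,\Gamma')\sim d_2(\cdot,\Gamma')$.
\end{proposition}

\begin{proof}
Let $Y_j\subset M_j$ stand for $O_j$ in case (a), and for $\Gamma'$ in case (b). It is enough to prove that $Y_1^\delta\sim Y_2^\delta$ for $\delta\leq\delta_0$. Indeed, these sets are open, so repeated use of case (a) then gives the same for all $\delta>0$. The distance functions are uniform limits of linear combinations of the corresponding indicator functions.

Let $\psi\in\cH_1$ vanish on $\R\times Y_1^\delta$. We claim that $W^{-1}\psi$ vanishes on $J\times Y_2^\delta$. Cutting off in $\omega$ does not enlarge supports in $x$, so we may assume that $\hat\psi$ has compact support. Let $w$ be the wave given by Proposition \ref{waves} for the first system, and put
\[
\tilde w(r)=W^{-1}w(r).
\]
For $\abs r<\delta$, the function $w(r)$ vanishes on $\R\times Y_1^{\delta-\abs r}$.

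In case (a), it follows from $O_1\sim O_2$ that $\tilde w$ vanishes on $(-\delta,\delta)\times J\times O_2$. By Lemma \ref{intertwine}, $\tilde w$ satisfies (\ref{weak}) with $P_2$, so $\Box_2\tilde w=0$ over $M_2^\circ$. Thus Proposition \ref{ucp} applies with $N=M_2^\circ$.

In case (b), take a real $\alpha\in C_c^\infty((-\delta,\delta))$ and a smooth $F_2$ with compact support in $J\times(M_2^\circ\cup\Gamma')$. Both $w_\alpha$ and $w_{\alpha''}$ vanish on $\R\times Y_1^\varepsilon$ for some $\varepsilon>0$. Choose $F_1$ as in Lemma \ref{intertwine}, with support in $J\times Y_1^\varepsilon$. Pair (\ref{Wbdry}) with $w_\alpha$, and use (\ref{weak}) and the symmetry of $P_1$. The terms containing $F_1$ vanish, leaving
\[
0=\pair{WF_2,w_{\alpha''}}+\pair{WL_2F_2,w_\alpha}=\pair{\Box_2(\alpha F_2),\tilde w}_{L^2}.
\]
Thus Corollary \ref{bdry} applies.

In both cases, $\tilde w$ vanishes where $t\in J$ and $\abs r+d_2(x,Y_2)<\delta$. Since $\d_r\tilde w(0)=W^{-1}\psi$, the claim follows.

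Let $\Pi_j$ be multiplication by the indicator function of $Y_j^\delta$. By the claim and strong continuity, $\Pi_2W(t)^{-1}(1-\Pi_1)=0$ for all $t\in J$. Taking adjoints gives $W(t)\Pi_2=\Pi_1W(t)\Pi_2$. Exchanging the two systems in the claim gives $\Pi_1W(t)=\Pi_1W(t)\Pi_2$. Hence $Y_1^\delta\sim Y_2^\delta$.
\end{proof}

\begin{lemma}\label{zeros}
Let $f_1\sim f_2$ be continuous and non-negative, with zero sets $Z_1$ and $Z_2$. If one of these sets is non-empty, then both are, and $d_1(\cdot,Z_1)\sim d_2(\cdot,Z_2)$.
\end{lemma}

\begin{proof}
The first assertion holds because the ranges agree. For the second, apply Proposition \ref{dist}(a) to $O_j=\{f_j<\varepsilon\}$. By compactness, $d_j(\cdot,O_j)\to d_j(\cdot,Z_j)$ uniformly as $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{isometry}
There is a smooth isometry $\Phi:M_2\to M_1$, with $\Phi\vert_\Gamma=\Id$, such that $d_1(\cdot,\Phi(p))\sim d_2(\cdot,p)$ for every $p\in M_2$.
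\end{proposition}

\begin{proof}
Say that $p_1\in M_1$ and $p_2\in M_2$ are \emph{paired} if $d_1(\cdot,p_1)\sim d_2(\cdot,p_2)$. This is a closed condition. Since $d_j(p,p')=\max\abs{d_j(\cdot,p)-d_j(\cdot,p')}$, pairing defines a distance-preserving bijection $\Phi:D_2\to D_1$ between closed sets $D_j\subset M_j$. Shrinking $\Gamma'$ in Proposition \ref{dist}(b) shows that each point of $\Gamma$ is paired with itself.

Fix $y_0\in\Gamma$. For $y\in\Gamma$ near $y_0$ and small $s\geq0$, consider the related functions
\[
\abs{d_j(\cdot,y)-s}+\abs{d_j(\cdot,\Gamma)-s}.
\]
Each vanishes exactly at the point with boundary normal coordinates $(y,s)$. By Lemma \ref{zeros}, these two points are paired. Call a pair $(p_1,p_2)$ \emph{good} if, for both $j$, $p_j$ lies in $M_j^\circ$ and $D_j$ is a neighbourhood of $p_j$. We have just shown that good pairs exist.

Choose $R_0>0$ and put $R_j(p)=\min(R_0,d_j(p,\d M_j))$. If $R_0$ is small, then $B(p,R_j(p))$ is a geodesic normal ball for every $p\in M_j^\circ$. Let $(p_1,p_2)$ be good, and take $\varepsilon<\min_jR_j(p_j)$ with $\overline B(p_j,\varepsilon)\subset D_j$. Then $\Phi$ maps the $\varepsilon$-sphere about $p_2$ onto the $\varepsilon$-sphere about $p_1$. For paired points $y_j$ on these spheres and $s\geq\varepsilon$, consider the related functions
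\[
f_j=\abs{d_j(\cdot,p_j)-s}+\abs{d_j(\cdot,y_j)-(s-\varepsilon)}.
\]
The zeros of $f_j$ are the endpoints of the shortest paths of length $s$ that start at $p_j$ and pass through $y_j$. If $s<R_j(p_j)$, there is exactly one.

Suppose that $R_2(p_2)<R_1(p_1)$. Choose $s$ strictly between these numbers, and choose $y_2$ on a shortest geodesic from $p_2$ to $\d M_2$. Any shortest path from $p_2$ through $y_2$ follows this geodesic, which meets $\d M_2$ orthogonally at length $R_2(p_2)$. The path cannot continue to minimise, because it would have to turn through at least a right angle, and the corner could be cut. So $f_1$ has a zero and $f_2$ has none, contrary to Lemma \ref{zeros}. By symmetry, $R_1(p_1)=R_2(p_2)$.

Lemma \ref{zeros} now pairs every point of either ball $B(p_j,R_j(p_j))$ with a point of the other, and all these pairs are good. As $R_j$ is continuous and positive on $M_j^\circ$, the points that belong to good pairs form an open and closed subset of $M_j^\circ$. By connectedness this subset is $M_j^\circ$, and therefore $D_j=M_j$.

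By the Myers--Steenrod theorem, $\Phi$ is a smooth isometry between the interiors. It maps $\d M_2$ onto $\d M_1$ and preserves lengths of curves, so the same theorem shows that its restriction to $\d M_2$ is smooth. In boundary normal coordinates it is the map $(y,s)\mapsto(\Phi(y),s)$. Hence it is smooth up to the boundary.
\end{proof}

\section{Proof of Gauge Equivalence}

\subsection{Proof of Theorem \ref{t1}}
Identify $M_1$ and $M_2$ through $\Phi$, and call the manifold $M$. By Proposition \ref{isometry} and the Stone--Weierstrass theorem, $W(t)$ commutes with multiplication by every continuous function on $M$ when $t\in J$. So the restriction of $W$ to $L^2(J\times M;E_2)$ commutes with $L^\infty(J\times M)$. It is therefore multiplication by a measurable family of unitary maps $G(t,x):(E_2)_x\to(E_1)_x$.

For $v\in C_c^\infty(J\times M^\circ;E_2)$, Lemma \ref{intertwine} gives $L_1(Gv)=GL_2v$ in the sense of distributions. Work in local unitary frames, in which we write $\nabla^{A_j}=d+A_j$. Comparing the coefficients of the first derivatives of $v$ in $x$, we obtain
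\begin{equation}\label{parallel}
dG+A_1G=GA_2.
\end{equation}
Thus $\nabla^{A_1}G=G\nabla^{A_2}$ and $\Delta_{A_1}G=G\Delta_{A_2}$. The remaining terms give
\[
i\d_tG+V_1G=GV_2.
\]
These are the relations (\ref{gauge}). They express every first derivative of the bounded function $G$ linearly in terms of $G$, with coefficients that are smooth up to the boundary. By induction, $G$ is smooth on $J\times M$. Restricting (\ref{Wdef}) to the boundary then gives $G=\iota$ on $J\times\Gamma$.

By (\ref{Wdef}) and Lemma \ref{dense}, enlarging $J$ does not change $W(t)$ on the original interval. Hence it does not change $\Phi$ or $G$ there. Letting $J$ increase to $(0,T)$ completes the proof.\qed

\subsection{Proof of Theorem \ref{t2}}\label{s62}
We return to the original coefficients on $(0,T)\times M$, and use two known results. The first comes from the Gaussian beam construction of \cite{Te}.

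\begin{lemma}\label{beams}
Let $(A_j,V_j)$ be smooth pairs on $M\times\C^n$ with the same D-to-N map on $\d M$. Let $\gamma:[0,l]\to M$ be a geodesic that meets $\d M$ only at its endpoints, and does so transversally. For fixed $t$, let $\dot\cT_j+A_j(\dot\gamma)\cT_j=0$ and $\cT_j(0)=\Id$. Then $\cT_1(l)=\cT_2(l)$. If in addition $A_1=A_2$ near $\gamma\cup\d M$ at all times, then $\int_0^l\cT_2^{-1}(V_1-V_2)\cT_2=0$.
\end{lemma}

\begin{proof}
Both assertions are proved in \cite[Sections 4 and 5]{Te}, the second when $A_1=A_2$ everywhere. The argument there treats one geodesic at a time, and makes no use of the non-trapping hypothesis once $\gamma$ is given.

For the second assertion, it inserts solutions $u_j=v_j+R_j$ into the identity $\pair{(L_1-L_2)u_1,u_2}_{L^2}=0$. Here $v_j$ is a Gaussian beam of frequency $s$, supported in an arbitrarily thin tube about $\gamma$, and $\norm{R_j}_{L^2H^1}+s\norm{R_j}_{L^2}=O(1)$. In our case the additional terms, which involve $A_1-A_2$, are supported outside the tube. They are bounded by $C\norm{R_1}_{L^2H^1}\norm{R_2}_{L^2}=O(s^{-1})$, and so do not affect the limit $s\to\infty$.
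\end{proof}

The second is \cite[Theorem 1.6]{PSUZ}, in the case of zero Higgs field.

\begin{lemma}[Paternain, Salo, Uhlmann, Zhou]\label{xray}
Let $m\geq3$ and let $\d M$ be strictly convex. Let $\cC_0\subset M$ be open and connected, and carry a smooth strictly convex function $\rho$ such that $\{x\in\cC_0:\rho(x)\geq c\}$ is compact for each $c>\inf\rho$. On $\cC_0$, let $\mathcal A$ be a smooth matrix-valued $1$-form, and let $f$ and $\eta$ be a smooth vector-valued function and $1$-form. Suppose that $\int_\gamma\mathcal W\,(f+\eta(\dot\gamma))=0$ for each geodesic $\gamma$ in $\cC_0$ with endpoints on $\d M$, where $\dot{\mathcal W}=\mathcal W\mathcal A(\dot\gamma)$ and $\mathcal W(0)=\Id$. Then $f=0$, and $\eta=dp+\mathcal Ap$ for a smooth $p$ on $\cC_0$ that vanishes on $\d M$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}]
If $\{\rho\leq0\}$ is empty, the result is \cite[Theorem 2]{Te}. So assume that it is not, and put $\cC=\{\rho>0\}$.

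We first normalise $\rho$. The function $e^{-d(\cdot,\d M)}$ is strictly convex on a thin collar contained in $\cC$. A suitable increasing affine function of it exceeds $\rho$ on $\d M$, and is less than $\rho$ on the inner edge of the collar. Replacing $\rho$ on the collar by a regularised maximum of the two functions, and rescaling, we arrange that $\rho=1$ on $\d M$ without changing $\cC$. Then $\rho<1$ in $M^\circ$, by strict convexity.

Since $\d M$ is strictly convex, any two points of $M$ are joined by a geodesic. Along a geodesic issuing from a critical point in $\cC$, the function $\rho$ would increase and never reach $0$. So $\rho$ has no critical point in $\cC$, and its gradient lines identify $\cC$ with $\d M\times(0,1]$, with $\rho$ as the second coordinate. Lemma \ref{xray} applies to each component of $\cC$.

Next we find the gauge on $\cC$. Along a geodesic in $\cC$ with endpoints on $\d M$, the derivative of $\cT_1^{-1}\cT_2$ is $\cT_1^{-1}(A_1-A_2)(\dot\gamma)\cT_2$. Its integral vanishes, by Lemma \ref{beams}. Apply Lemma \ref{xray} with $\mathcal Ap=A_1p-pA_2$ and $\eta=A_2-A_1$. For each $t$, we get a solution $G=\Id+p$ of (\ref{parallel}) on $\cC$, with $G=\Id$ on $\d M$. Along the gradient lines, (\ref{parallel}) is a linear ordinary differential equation. Hence $G$ is unitary and smooth in $(t,x)$.

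Given such a geodesic $\gamma$, choose $c>0$ with $\rho>c$ on $\gamma$. Choose a smooth $k:(0,1]\to(0,1]$ with $k(\tau)=\tau$ for $\tau\geq c$ and $k=1$ near $0$. Then $G(t,y,k(\rho))$, with $y\in\d M$, extends by the identity to a gauge transformation of $M$. Transform $(A_1,V_1)$ by it, and apply the second part of Lemma \ref{beams}. We find that
\[
\int_\gamma\cT_2^{-1}\big(G^{-1}V_1G+iG^{-1}\d_tG-V_2\big)\cT_2=0.
\]
By Lemma \ref{xray} with $\mathcal Ap=A_2p-pA_2$, the expression in brackets vanishes on $\cC$. So (\ref{gauge}) holds there, and $L_1G=GL_2$ on $(0,T)\times\cC$.

We now observe that a smooth solution $v$ of $L_1v=0$ on $(0,T)\times\cC$, with zero Cauchy data on $(0,T)\times\d M$, must vanish. To see this, extend $v$ by zero slightly beyond $\d M$. Fix $t_1\in(0,T)$ and small $c,\varepsilon>0$. Let $\zeta(t,x)$ be supported where $\rho\geq c/2$ and $\abs{t-t_1}\leq2\varepsilon$, and equal to $1$ where $\rho\geq c$ and $\abs{t-t_1}\leq\varepsilon$. Apply the last assertion of Lemma \ref{carleman}, with $\phi=\rho$, to the Fourier transform of $e^{-\lambda(t-t_1)^2/\varepsilon^2}\zeta v$. The first order terms of $L_1$ are absorbed, and so is the term of size $O(\lambda)$ produced by the weight in $t$. With $\tilde\phi=\rho-(t-t_1)^2/\varepsilon^2$, this gives
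\[
\norm{e^{\lambda\tilde\phi}\zeta v}_{L^2}\leq C\norm{e^{\lambda\tilde\phi}[L_1,\zeta]v}_{L^2}=O(e^{c\lambda}).
\]
So $v=0$ where $\tilde\phi>c$, and the observation follows since $t_1$ and $c$ are arbitrary.

This lets us move the data inwards. Let $u_j$ solve $L_ju_j=0$ with a common boundary value $h\in C_c^\infty((0,T)\times\d M;E)$, and vanish near $t=T$. By Green's formula, as in (\ref{green}), the D-to-N map of this backward problem is the adjoint of the forward one. So $u_1-Gu_2$ has zero Cauchy data, and $u_1=Gu_2$ on $\cC$.

Choose $c>0$ so small that both pairs are Gevrey in time on $M'=\{\rho\leq c\}$. This is a compact manifold with boundary, and it is connected because $M$ retracts onto it. Given $f\in C_c^\infty((0,T)\times\d M';E)$, let $v_2$ solve (\ref{IBVP}) on $M'$ for the second system. Extend $v_2$ smoothly to $M$, so that it vanishes near $\d M$ and for small $t$. Then $L_2v_2$ is supported in $\{\rho\geq c\}$. Let $v_1$ solve $L_1v_1=GL_2v_2$ on $M$, and vanish on $\d M$ and for small $t$. Green's formula gives
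\[
-\int_0^T\int_{\d M}\pair{\nabla_\nu^{A_1}v_1,h}_Ed\sigma_g\,dt=\pair{L_1v_1,u_1}_{L^2}=\pair{L_2v_2,u_2}_{L^2}=0
\]
for every $h$. So $v_1-Gv_2$ has zero Cauchy data, and $v_1=Gv_2$ on $\cC$, which is a neighbourhood of $\d M'$.

On $M'$, the function $v_1$ therefore solves (\ref{IBVP}) for the first system with boundary value $Gf$, and $\nabla^{A_1}_\nu v_1=G\nabla^{A_2}_\nu v_2$ on $\d M'$. Thus (\ref{data}) holds on $M'$, with $\Gamma=\d M'$ and $\iota=G$. Theorem \ref{t1} gives a gauge $G'$ on $M'$ that equals $G$ on $\d M'$; the isometry is the identity because it fixes $\d M'$. Both $G$ and $G'$ solve (\ref{parallel}) along the gradient lines of $\rho$, so they agree on $M'\cap\cC$. Together they define the required gauge on $M$.
\end{proof}

\end{document}
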